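# Robust Distributed Source Coding Near the Multiple Description Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders separately describe noisy observations of a Gaussian source to two side decoders and a central decoder. Without noise this is the multiple description problem. We determine the exponent with which the rate-distortion region approaches Ozarow's region. For noise of standard deviation $\sigma$, the distance between the regions lies between $c\sigma^{2/3}$ and $C\sigma^{2/3}\log^{1/3}(1/\sigma)$, although cooperating encoders would lose at most $\sigma^2$. We also find, up to a logarithmic factor, the shape of the boundary near Ozarow's corner points. Finally, we show that no fixed finite-letter extension of the Chen–Berger scheme is optimal at all noise levels.

## I. Introduction

Sensors that watch the same signal usually have to compress their readings without consulting each other. The theory of such systems begins with Slepian and Wolf [1] and Wyner and Ziv [2], and its standard lossy scheme is due to Berger [3] and Tung [4]. Oohama [5] and Prabhakaran *et al.* [6] proved this scheme optimal for the quadratic Gaussian CEO problem. Wagner *et al.* [7] did the same for the Gaussian two-encoder problem. In both solutions the encoders use Gaussian test channels with independent noises.

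The Gaussian multiple description problem has a different kind of solution. Ozarow [8] showed that the region of El Gamal and Cover [9] is tight for it, and the optimal test channels have negatively correlated noises. Such correlation is easy to arrange when both descriptions are computed from one input.

The robust distributed source coding model of Ishwar *et al.* [10] and Chen and Berger [11] contains both the CEO problem and the multiple description problem. Chen and Berger asked whether one scheme can pass smoothly from distributed to centralized coding when the observations are highly correlated but have no common part. They closed by asking whether the Gaussian region converges to Ozarow's as the noise vanishes.

Chen and Wagner [12] proved a semicontinuity theorem for Gaussian networks and applied it to this model, and we do not claim qualitative convergence as new. Elzouki *et al.* [13] gave lattice codes that approach the multiple description limit at high resolution. For discrete sources, Wagner *et al.* [14] used continuity near a common part to show that Berger–Tung coding is suboptimal. Shirani and Pradhan [15], [16] obtained gains from quantizers of finite length and proved limitations of single-letter random ensembles. To our knowledge, no converse for the Gaussian problem has shown a loss of larger order than the noise variance $\sigma^2$.

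We prove that the loss is $\sigma^{2/3+o(1)}$, with a converse that holds for all codes of all lengths. Its main step is a rigidity property of Ozarow's region: near a corner point, one encoder must be able to predict the output of the other. A matching scheme provides the smooth transition that Chen and Berger asked for.

## II. System Model and Problem Formulation

Let $X,N_1,N_2$ be independent $\mathcal N(0,I_n)$ vectors. Encoder $i$ observes $Y_i=X+\sigma_iN_i$. Logarithms are natural, and we put
$$\sigma^2=\sigma_1^2+\sigma_2^2,\qquad L=\log\frac1\sigma,\qquad R(D)=\frac12\log\frac1D .$$
The noise levels may differ, and one of them may be zero. For random vectors in $\mathbb R^n$ we write $\langle U,V\rangle=\frac1n\mathbb E[U\cdot V]$ and $\|U\|^2=\langle U,U\rangle$. The Euclidean norm is $|\cdot|$. A bar on $H$, $h$ or $I$ denotes division by $n$.

**Definition 1.** A quintuple $(R_1,R_2,D_1,D_2,D_3)$ belongs to $\mathcal Q$ if, for every $\epsilon>0$ and all large $n$, there are

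- messages $A=f_1(Y_1)$ and $B=f_2(Y_2)$ with at most $e^{n(R_1+\epsilon)}$ and $e^{n(R_2+\epsilon)}$ values, and
- estimates $\hat X_1(A)$, $\hat X_2(B)$, $\hat X_3(A,B)$ with $\|X-\hat X_i\|^2\le D_i+\epsilon$.

We write $\mathcal Q_0$ for the region when $\sigma=0$.

Both regions are closed, convex, and closed under increasing any coordinate. Since a noiseless encoder can simulate the noise, $\mathcal Q\subseteq\mathcal Q_0$. With $\mathbf 1$ the all-ones vector, define
$$\operatorname{dist}(v,\mathcal Q)=\inf\{\delta\ge0:v+\delta\mathbf 1\in\mathcal Q\},\qquad \Gamma=\sup_{v\in\mathcal Q_0}\operatorname{dist}(v,\mathcal Q).$$
Thus $\Gamma$ is the Hausdorff distance between the two regions in the maximum norm.

Let $\mathbf D=(D_1,D_2,D_3)$ satisfy $0<D_3\le D_1,D_2\le1$. Ozarow's theorem [8] says that $(R_1,R_2,\mathbf D)\in\mathcal Q_0$ if and only if $R_i\ge R(D_i)$ for $i=1,2$ and
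$$R_1+R_2\ge R_\Sigma(\mathbf D):=R(D_3)+\sup_{t\ge0}\frac12\log\frac{(1+t)(D_3+t)}{(D_1+t)(D_2+t)}.\tag{1}$$
The function $R_\Sigma$ is locally Lipschitz. The rate region has two corner points, namely
$$v(\mathbf D)=(R_1^*,R_2^*,\mathbf D),\qquad R_2^*=R(D_2),\quad R_1^*=R_\Sigma-R(D_2),$$
and its mirror image, in which the encoders exchange roles.

**Definition 2.** The triple $\mathbf D$ is *nondegenerate* if
$$D_1+D_2-1<D_3<\Big(\frac1{D_1}+\frac1{D_2}-1\Big)^{-1}.\tag{2}$$

The derivative in $t$ of the expression in (1) has the sign of
$$(D_1+D_2-1-D_3)t^2+2(D_1D_2-D_3)t+D_1D_2-D_3(D_1+D_2-D_1D_2).$$
Hence $R_\Sigma=R(D_3)$ if the first inequality in (2) fails, and $R_\Sigma=R(D_1)+R(D_2)$ if the second fails. For nondegenerate $\mathbf D$ there is a unique maximizer $t\in(0,\infty)$, and it satisfies
$$\frac1{D_3+t}=\frac1{D_1+t}+\frac1{D_2+t}-\frac1{1+t}.\tag{3}$$
We reserve the letter $t$ for this value and put
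$$\alpha=\frac{D_3+t}{D_1+t},\qquad \beta=\frac{D_3+t}{D_2+t}.$$
Both lie in $(0,1)$.

**Definition 3.** Take blocks of length $k$. Generate $(U_i,W_i)$ from $Y_i$, $i=1,2$, through two independent and otherwise arbitrary channels. Consider the quintuples that satisfy
$$kR_i\ge I(Y_i;U_i)+I(Y_i;W_i|U_1,U_2,W_{3-i}),\quad i=1,2,$$
$$k(R_1+R_2)\ge I(Y_1;U_1)+I(Y_2;U_2)+I(Y_1,Y_2;W_1,W_2|U_1,U_2),$$
and whose distortions are met by functions of $U_1$, of $U_2$, and of $(U_1,U_2,W_1,W_2)$. Let $\mathcal Q^{(k)}$ be the closed convex hull of all such quintuples.

This is the inner bound of [11, Theorem 1] applied to blocks of $k$ letters. For $\sigma>0$ the observations have no common part, so the common-part scheme of [11] adds nothing to it.

Section III explains where the exponent comes from. Section IV states the theorems, and Section V derives them from lemmas whose longer proofs are in the appendices. Section VI lists what remains open.

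## III. Motivations and Examples

Two solved cases from [11] suggest that small noise should be cheap. If the encoders share their observations, the region is obtained from $\mathcal Q_0$ by replacing each distortion $D$ with $D+(1-D)\|X-\mathbb E[X|Y_1,Y_2]\|^2$. The loss is at most $\sigma^2$.

If the encoders are separate but the second inequality in (2) fails, independent quantization is optimal. The required rates are $R(\tilde D_i)$, where
$$\tilde D_i=D_i-\sigma_i^2(1-D_i),$$
so the loss is again $O(\sigma^2)$. To see the meaning of $\tilde D_i$, put $\kappa_i=(1+\sigma_i^2)^{-1/2}$ and $V_i=\kappa_iY_i$. Then $V_i$ is standard Gaussian, and every function $q$ satisfies
$$\|X-\kappa_iq(V_i)\|^2=1-\kappa_i^2+\kappa_i^2\|V_i-q(V_i)\|^2.\tag{4}$$
Thus distortion $\tilde D_i$ on $V_i$ is equivalent to distortion $D_i$ on $X$. We shall also use the elementary bounds
$$\|X-V_i\|\le\sigma,\qquad\|V_1-V_2\|\le\sigma.\tag{5}$$

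A nondegenerate corner point behaves differently. Without noise, it is achieved by letting encoder 2 quantize the source and letting encoder 1 offset the resulting error [17]. With noise, encoder 1 has to guess that error from its own observation.

A good $k$-dimensional quantizer wastes about $(\log k)/k$ in rate. It maps $V_1$ and $V_2$ to different codewords with probability about $\sigma\sqrt k$. The sum of these losses is smallest at $k\asymp(L/\sigma)^{2/3}$, where it has order $\sigma^{2/3}L^{1/3}$. This heuristic concerns a single family of codes. Our main task is to show that no other code improves the exponent.

## IV. Main Theorems

Positive constants $c,C$, implied constants, and the threshold in "small $\sigma$" may depend on $\mathbf D$ unless they are called absolute. They never depend on $n$, $k$, $\sigma_1$ or $\sigma_2$.

### A. The Distance to the Multiple Description Region

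**Theorem 1.** There are absolute constants $c,C,\sigma_0$ such that for $0<\sigma\le\sigma_0$,
$$c\,\sigma^{2/3}\le\Gamma\le C\,\sigma^{2/3}L^{1/3}.$$
Moreover, for every nondegenerate $\mathbf D$ and small $\sigma$, $\operatorname{dist}(v(\mathbf D),\mathcal Q)\ge c(\mathbf D)\,\sigma^{2/3}$.

*Proof.* See Sections V-A and V-B. ∎

**Corollary 1.** Fix a nondegenerate $\mathbf D$ and positive weights $\mu_1\ne\mu_2$. For small $\sigma$, the noise raises the minimum of $\mu_1R_1+\mu_2R_2$ at distortions $\mathbf D$ by an amount between $c\sigma^{2/3}$ and $C\sigma^{2/3}L^{1/3}$. The constants also depend on the weights.

*Proof.* By symmetry let $\mu_2>\mu_1$. For $(R_1,R_2,\mathbf D)\in\mathcal Q$, the excess over the noiseless minimum is
$$\mu_1(R_1+R_2-R_\Sigma)+(\mu_2-\mu_1)(R_2-R_2^*).$$
Both rate differences are nonnegative, and the larger is at least $\operatorname{dist}(v(\mathbf D),\mathcal Q)$. This gives the lower bound. For the upper bound, $v(\mathbf D-\Gamma\mathbf 1)+\Gamma\mathbf 1$ lies in $\mathcal Q$, has distortions $\mathbf D$, and has rates $R_i^*+O(\Gamma)$. ∎

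*Remark:*

1. The upper bound is uniform over the whole unbounded region.
2. The lower bound holds even if one encoder sees $X$ exactly, in which case cooperating encoders lose nothing.
3. For equal weights we prove only the upper bound.

### B. The Transition from Distributed to Centralized Coding

The least rate at which decoder 2 can attain $D_2$ is $R(\tilde D_2)$. Give encoder 2 an additional rate $x\ge0$, and let $F(x)$ be the resulting penalty at encoder 1:
$$F(x)=\min\{R_1:(R_1,R(\tilde D_2)+x,\mathbf D)\in\mathcal Q\}-R_1^*.$$

**Theorem 2.** Let $\mathbf D$ be nondegenerate and $\sigma>0$ small. For $0\le x\le c\sigma^{2/3}$,
$$c\min\Big\{1,\frac{\sigma}{\sqrt x}\Big\}\le F(x)\le C\min\Big\{1,\frac{\sigma\sqrt L}{\sqrt x}\Big\}.$$

*Proof.* See Sections V-A and V-B. ∎

*Remark:* If encoder 2 operates within $\sigma^2$ of its own optimal rate, the penalty stays bounded away from zero as the noise vanishes. If $x=\sigma^p$ with $2/3<p<2$, the penalty is $\sigma^{1-p/2+o(1)}$. One scheme attains this whole range by varying its quantizer dimension.

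### C. Finite-Letter Schemes

**Theorem 3.** Let $\mathbf D$ be nondegenerate. For all $k\ge1$ and $0\le\sigma\le1$,
$$c\,\frac{\log(k+1)}k\le\operatorname{dist}\big(v(\mathbf D),\mathcal Q^{(k)}\big)\le C\Big(\frac{\log(k+1)}k+\sigma\sqrt k\Big).$$

*Proof.* See Sections V-A and V-C. ∎

Comparing this lower bound with the upper bound in Theorem 1 gives the following.

**Corollary 2.** For small $\sigma>0$, $\mathcal Q^{(k)}\ne\mathcal Q$ for every $k\le c(L/\sigma)^{2/3}$.

*Remark:* Elzouki *et al.* [13] suggested that the loss of the Chen–Berger scheme is inherent in the scheme, whatever the test channels. Theorem 3 confirms this at every nondegenerate corner point and for every finite-letter extension.

## V. Inner and Outer Bounds

### A. An Inner Bound

**Lemma 1.** Let $\mathbf D$ be nondegenerate, $k\ge1$ and $\sigma\le1$. Put
$$\lambda=\frac{\log(1+kR(D_3))+4}{k},\qquad\eta=60\Big(\sigma\sqrt k+\frac1k\Big).$$
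Then both $\mathcal Q$ and $\mathcal Q^{(k)}$ contain
$$\Big(R_1^*+\lambda,\ R_2^*+\lambda,\ \frac{D_1+\sigma_1^2}{1+\sigma_1^2},\ \frac{D_2+\sigma_2^2}{1+\sigma_2^2},\ D_3+\eta\Big).$$

*Proof.* See Appendix I. ∎

The upper bound in Theorem 3 is immediate.

*Upper bound in Theorem 1.* Take a point of $\mathcal Q_0$ and raise any distortion below $\sigma^2$ to $\sigma^2$. Cap $D_1,D_2$ at $1$, and then cap $D_3$ at $\min(D_1,D_2)$. The point stays in $\mathcal Q_0$, so it dominates a convex combination of the two corner points. By convexity and symmetry it suffices to treat $v(\mathbf D)$.

If the second inequality in (2) fails, lower $D_3$ until it is an equality. If the first fails, lower $D_1$ to $1+D_3-D_2$. Neither step changes $R_1^*$ or $R_2^*$. The resulting triple is a limit of nondegenerate triples with $D_3\ge\sigma^2/3$.

Apply Lemma 1 to these triples with $k=\lceil(L/\sigma)^{2/3}\rceil$. Then $\lambda$ and $\eta$ are $O(\sigma^{2/3}L^{1/3})$ with absolute constants. The bound follows because $\mathcal Q$ is closed. ∎

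*Upper bound in Theorem 2.* Encoder 1 can attain distortion $D_3$ by itself, so $F(x)\le C$. We may therefore assume that $\sigma\sqrt{L/x}$ is below a small constant. In particular, $\sigma^2\le x\le\sigma^{2/3}$.

Take $k=\lceil3L/x\rceil$, so that $\eta=O(\sigma\sqrt{L/x})$. Apply Lemma 1 to the nondegenerate triple $(D_1-\eta,\tilde D_2,D_3-\eta)$. For small $\sigma$ we have $\lambda\le x$. The distortions are at most $\mathbf D$, the second rate is at most $R(\tilde D_2)+x$, and the first rate is at most $R_1^*+O(\eta)+x$. Since $x\le\sigma/\sqrt x$, the bound follows. ∎

### B. An Outer Bound

The first lemma is the rigidity property. At a corner point, the second description cannot contain randomness that is hidden from the first encoder.

**Lemma 2.** Let $\mathbf D$ be nondegenerate and $\delta>0$ small. Let $X\sim\mathcal N(0,I_n)$, let $A\to X\to B$ be a Markov chain, and let $A$ and $B$ be functions of a random variable $M$. Suppose that estimates $a(A)$, $b(B)$, $\hat x(M)$ satisfy
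$$\|X-a\|^2\le D_1+\delta,\qquad\|X-b\|^2\le D_2+\delta,\qquad\|X-\hat x\|^2\le D_3+\delta,$$
and that
$$\bar I(X;B)\le R(D_2)+\delta,\qquad\bar I(A;B)+\bar I(X;M)\le R_\Sigma+\delta.$$
Let $B'$ be a conditionally independent copy of $B$ given $X$, and $b'=b(B')$. Then $\|b-b'\|^2\le C\delta$.

*Proof.* See Appendix II. ∎

The next lemma shows that an efficient quantizer of a noisy observation does contain such randomness.

**Lemma 3.** Let $0<D<1$, let $\delta>0$ be small, and let $Y\sim\mathcal N(0,I_n)$. Suppose that $q:\mathbb R^n\to\mathbb R^n$ has finite range and
$$\bar H(q(Y))\le R(D)+\delta,\qquad\|Y-q(Y)\|^2\le D+\delta.$$
Let $Y_\theta=Y\cos\theta+Y^\perp\sin\theta$, where $Y^\perp$ is an independent copy of $Y$. Then for $0<\theta<\pi/2$,
$$\|q(Y)-q(Y_\theta)\|^2+\delta\ge c\min\{1,\theta/\sqrt\delta\}.$$
The constants are uniform for $D$ in a compact subset of $(0,1)$.

*Proof.* See Appendix III. ∎

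**Lemma 4.** Let $\mathbf D$ be nondegenerate, $\sigma>0$ small, and $\delta,x\ge0$. If
$$\big(R_1^*+\delta,\ R(\tilde D_2)+x,\ D_1+\delta,\ D_2+x,\ D_3+\delta\big)\in\mathcal Q,$$
then
$$\delta+x+\sigma\ge c\min\{1,\sigma/\sqrt x\}.\tag{6}$$

*Proof.* We may assume that $\delta+x$ is small. We may also assume $x>0$, since the case $x=0$ follows by a limit. Take a code from Definition 1 with $\epsilon=x$, and write $b=\hat X_2=\kappa_2q(V_2)$.

Apply Lemma 2 with $V_1$ as the source and $M=(A,B)$. The Markov condition holds because $A$ is a function of $V_1$. By (5), replacing $X$ with $V_1$ changes the distortions by $O(\sigma)$. Also $I(V_1;B)\le H(B)$ and $I(A;B)+I(V_1;M)\le H(A)+H(B)$. Hence
$$\|q(V_2)-q(V_2')\|^2\le C(\delta+x+\sigma),$$
where $V_2'$ is a conditionally independent copy of $V_2$ given $V_1$.

The correlation of $V_2$ and $V_2'$ is $\cos\theta=\kappa_1^2\kappa_2^2\le1/(1+\sigma^2)$, so $\theta\ge\sigma$. By (4), $q$ satisfies the hypotheses of Lemma 3 with parameters $\tilde D_2$ and $4x$. That lemma gives (6). ∎

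*Lower bounds in Theorems 1 and 2.* If $c'$ and $\sigma$ are small and $x\le c'\sigma^{2/3}$, then $2x+\sigma$ is at most half of the right side of (6).

Suppose $v(\mathbf D)+\delta\mathbf 1\in\mathcal Q$. Since $R(\tilde D_2)\ge R_2^*$, Lemma 4 applies with $x=\delta$, and so $\delta>c'\sigma^{2/3}$. Fixing any one nondegenerate triple gives the absolute lower bound on $\Gamma$.

For Theorem 2, apply Lemma 4 with $\delta=\max\{F(x),0\}$. ∎

### C. An Outer Bound for Finite-Letter Schemes

Put $g(s)=\frac12\log(2\pi es)$. For an estimate $m=m(B)$, define
$$\mathcal K(V|B;m,s)=\frac1n\mathbb E\,\mathrm{KL}\big(P_{V|B}\,\|\,\mathcal N(m,sI_n)\big)=g(s)-\bar h(V|B)+\frac{\|V-m\|^2-s}{2s}.$$
If $X$ is standard Gaussian, $\bar I(X;B)\le R(D)+\delta$ and $\|X-b\|^2\le D+\delta$, then
$$\mathcal K(X|B;b,D)\le\Big(1+\frac1{2D}\Big)\delta.\tag{7}$$

Deterministic quantizers are known to have redundancy of order $(\log k)/k$; see [18] for discrete sources. We need a version for test channels that are only nearly deterministic.

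**Lemma 5.** Let $0<D<1$, $k\ge3$, $K\ge1$ and $X\sim\mathcal N(0,I_k)$. Let $b,b'$ be conditionally i.i.d. random vectors given $X$. If $k\,\mathcal K(X|b;b,D)\le K$ and $\mathbb E|b-b'|^2\le K$, then $K\ge c(D)\log k$.

*Proof.* See Appendix IV. ∎

*Lower bound in Theorem 3.* Let $v(\mathbf D)+\delta\mathbf 1\in\mathcal Q^{(k)}$ with $\delta>0$ small. Then $v(\mathbf D)+2\delta\mathbf 1$ dominates an equally weighted average of finitely many quintuples from Definition 3, with repetitions allowed. Apply their channels to independent blocks. Let $A$ collect the variables $U_1$, let $B$ collect the variables $U_2$, and let $M$ collect all auxiliary variables.

The sum-rate bounds add up to $I(A;B)+I(Y_1,Y_2;M)$, which is at least $I(A;B)+I(X;M)$. The bounds on the second rate add up to at least $I(X;B)$. So Lemma 2 and (7) apply with parameter $4\delta$.

The divergence in (7) and $\mathbb E|b-b'|^2$ are sums of nonnegative contributions from the blocks. Some block therefore satisfies the hypotheses of Lemma 5 with $K=1+Ck\delta$, since conditioning on $b$ in place of $U_2$ can only decrease $\mathcal K$.

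This gives $\delta\ge c(\log k)/k$ for all $k$ above a constant $k_0$. Smaller $k$ are covered by the inclusion $\mathcal Q^{(k)}\subseteq\mathcal Q^{(jk)}$, $j\ge1$. ∎

## VI. Conclusion

The Gaussian robust distributed source coding region converges to Ozarow's region with exponent $2/3$ in the noise amplitude. The dominant loss comes from the need for two encoders to agree on a quantizer output. Quantizers whose dimension grows as the noise falls attain the exponent, and no fixed finite-letter Chen–Berger region does.

Three questions remain open. Our bounds on $\Gamma$ differ by the factor $\log^{1/3}(1/\sigma)$. The converse uses the individual rate constraint at a corner point, so it does not give the exponent of the unweighted sum rate. The exact region at a fixed noise level is also still unknown.

## Appendix I: Proof of Lemma 1

*Tool.* We use the Poisson functional representation. Let $(S,T)$ be random vectors with $I=I(S;T)<\infty$ and $P_{T|S=s}\ll P_T$. There is a random map $q_\omega$ with countable range, where $\omega$ is independent of $S$, such that:

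- (P1) $q_\omega(s)\sim P_{T|S=s}$;
- (P2) $H(q_\omega(S)|\omega)\le I+\log(1+I)+4$;
- (P3) $\Pr[q_\omega(s)\ne q_\omega(s')]\le2\,d_{\rm TV}(P_{T|S=s},P_{T|S=s'})$.

Properties (P1) and (P2) are due to Li and El Gamal [19]. Property (P3), for the same map, is due to Li and Anantharam [20].

*Test channel.* Let $Z_0\sim\mathcal N(0,1+t)$. Choose jointly Gaussian scalars $a_0,b_0$, conditionally independent given $Z_0$, with
$$Z_0|a_0\sim\mathcal N(a_0,D_1+t),\qquad Z_0|b_0\sim\mathcal N(b_0,D_2+t).$$
By (3), $Z_0|(a_0,b_0)\sim\mathcal N(\alpha a_0+\beta b_0,D_3+t)$.

Let $X_0$ be $\alpha a_0+\beta b_0$ plus independent $\mathcal N(0,D_3)$ noise. Then $X_0$ is standard Gaussian, $X_0|a_0\sim\mathcal N(a_0,D_1)$, and $X_0|b_0\sim\mathcal N(b_0,D_2)$. Moreover,
$$I(a_0;b_0)=I(Z_0;a_0)+I(Z_0;b_0)-I(Z_0;a_0,b_0)=R_\Sigma-R(D_3).$$
It follows that $I(X_0;b_0)=R_2^*$ and $I(X_0,b_0;a_0)=R_1^*$. Both are at most $R(D_3)$, because $I(a_0;b_0)\le I(Z_0;b_0)\le R(D_2)$.

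*Code.* Let $q_2$ and $q_1$ be independent Poisson representations of the $k$-fold channels $X_0\to b_0$ and $(X_0,b_0)\to a_0$. Let $\omega$ denote all their randomness. Encoder 2 computes $b=q_2(V_2)$. Encoder 1 computes
$$\tilde b=q_2(V_1),\qquad a=q_1(V_1,\tilde b).$$
The encoders describe $a$ and $b$, and the three decoders output $\kappa_1a$, $\kappa_2b$ and $\alpha a+\beta b$.

By (P1), the coordinates of $(V_1,a,\tilde b)$ are i.i.d. copies of $(X_0,a_0,b_0)$, and those of $(V_2,b)$ are i.i.d. copies of $(X_0,b_0)$. Equation (4) gives the stated side distortions. By (P2),
$$H(a|\omega)\le k(R_1^*+\lambda),\qquad H(b|\omega)\le k(R_2^*+\lambda).$$

*Central distortion.* Given $V_2=y$, the law of $b$ is $\mathcal N((1-D_2)y,D_2(1-D_2)I_k)$. The laws for $y$ and $y'$ are within $|y-y'|/(2\sqrt{D_2})$ in total variation. By (P3) and (5), the event $E=\{b\ne\tilde b\}$ has probability $p\le\sigma\sqrt{k/D_2}$.

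If $\chi$ is chi-square with $k$ degrees of freedom, then
$$\mathbb E[\chi1_E]\le2kp+\mathbb E(\chi-2k)_+\le2kp+\frac{\mathbb E(\chi-k)^2}{4k}=2kp+\frac12.$$
Outside $E$, the error $V_1-\alpha a-\beta b$ equals $e=V_1-\alpha a-\beta\tilde b$, which has law $\mathcal N(0,D_3I_k)$. On $E$, write it as
$$e+\beta(\tilde b-V_1)+\beta(V_2-b)+\beta(V_1-V_2).$$
Each of the first three vectors is centered isotropic Gaussian with variance at most $D_2$ per coordinate. Therefore
$$\|V_1-\alpha a-\beta b\|^2\le D_3+12D_2\Big(2p+\frac1{2k}\Big)+4\sigma^2\le D_3+28\sigma\sqrt k+\frac6k.$$
By (5) and the inequality $(\sqrt y+\sigma)^2\le(1+\sigma)y+2\sigma$, the distortion on $X$ is at most $D_3+\eta$.

*Removing the shared randomness.* For almost every $\omega$, the two quantizers are deterministic and have finite entropies and distortions. The resulting quintuple lies in $\mathcal Q^{(k)}$, with constant $W_1,W_2$.

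It also lies in $\mathcal Q$. Over many blocks, each encoder sends the index of its output sequence in a typical set, or else an error flag. A decoder that sees a flag outputs zero, at a vanishing cost in distortion. Both regions are closed and convex, so they contain the average over $\omega$. ∎

## Appendix II: Proof of Lemma 2

Put $\ell=\alpha a+\beta b$. Let $G,G'$ be standard Gaussian vectors, independent of each other and of everything else.

*Step 1: The error $X-\ell$ is nearly Gaussian given $(A,B)$.* We follow Ozarow's converse but shift his auxiliary variable. Let $Z=X+\sqrt t\,G$ and $Z'=Z+w$, where $w$ is any square-integrable function of $M$.

Define $P$ by $\bar h(X|M)=g(P)$. Then $0<P\le D_3+\delta$. The conditional entropy power inequality gives
$$\bar h(Z'|A,B)\ge\bar h(Z|M)\ge g(P+t).$$

Conditioning on $(X,M)$ and using data processing, we get $\mathrm{KL}(P_{Z'}\|P_Z)\le n\|w\|^2/(2t)$. Since $Z$ is Gaussian, this implies
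$$\bar h(Z')\ge g(1+t)+\frac{\langle X,w\rangle}{1+t}-\frac{\|w\|^2}{2t}.$$

Nonnegativity of $\mathcal K(Z'|A;a,D_1+t)$ gives
$$\bar h(Z'|A)\le g(D_1+t)+\frac{\delta+2\langle X-a,w\rangle+\|w\|^2}{2(D_1+t)},$$
and the analogous bound holds for $B$.

Insert these four bounds in
$$I(A;B)\ge h(Z')-h(Z'|A)-h(Z'|B)+h(Z'|A,B),$$
and add $\bar I(X;M)=g(1)-g(P)$. By (3), the terms linear in $w$ combine into $-\langle X-\ell,w\rangle/(D_3+t)$. With $\psi(s)=g(s+t)-g(s)$, the sum-rate hypothesis yields
$$\psi(P)-\psi(D_3)-\frac{\langle X-\ell,w\rangle}{D_3+t}-\frac{3\|w\|^2}{2t}\le\Big(1+\frac1t\Big)\delta.$$

Let $\bar X=\mathbb E[X|M]$ and choose $w=-\frac{t}{3(D_3+t)}(\bar X-\ell)$. The function $\psi$ is convex and strictly decreasing, so
$$|\psi'(D_3)|\,(D_3+\delta-P)+\frac{t\,\|\bar X-\ell\|^2}{6(D_3+t)^2}\le\Big(1+\frac1t+|\psi'(D_3)|\Big)\delta.$$
Both terms on the left are nonnegative. Hence $P\ge D_3-O(\delta)$ and
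$$\|X-\ell\|^2=\|X-\bar X\|^2+\|\bar X-\ell\|^2\le D_3+O(\delta).$$
Using $\bar h(X|A,B)\ge g(P)$ and (7), we obtain
$$\mathcal K(X|A,B;\ell,D_3)=O(\delta),\qquad\mathcal K(X|B;b,D_2)=O(\delta).\tag{8}$$

*Step 2: Construction of a second source.* We pass from divergence to the quadratic Wasserstein distance $W_2$, a device used for converses by Polyanskiy and Wu [21]. For a random variable $J$, write $S\approx_JT$ if
$$\tfrac1n\mathbb E\,W_2^2(P_{S|J},P_{T|J})=O(\delta).$$
This relation is transitive by the triangle inequality. It is preserved by scaling, and by adding to both sides a function of $J$ or an independent vector. By convexity of $W_2^2$, $S\approx_{A,B}T$ implies $S\approx_BT$.

Talagrand's inequality [22] states that $W_2^2(\nu,\mathcal N(m,sI))\le2s\,\mathrm{KL}(\nu\|\mathcal N(m,sI))$ for every law $\nu$. Put $e=X-\ell$ and $u=\ell-b$. Then $u$ is a function of $(A,B)$, and (8) gives
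$$e\approx_{A,B}\sqrt{D_3}\,G,\qquad X-b=u+e\approx_B\sqrt{D_2}\,G.$$

Let $\zeta=D_3/D_2$. Because $t>0$, we have $\zeta<\beta<1$. Define positive numbers $\gamma,r,s$ by
$$\gamma^2=\frac{(1-\beta)^2}{1-\zeta}+\frac{\beta^2}{\zeta}=1+\frac{(\beta-\zeta)^2}{\zeta(1-\zeta)},\qquad r=\frac{1-\beta}{\gamma(1-\zeta)},\qquad s=\frac{\beta}{\gamma\zeta}.$$
Then $\gamma>1$, $r<1$, and
$$s^2D_3=r^2D_3+(1-r^2)D_2,\qquad r(1-\beta)+s\beta=\gamma.\tag{9}$$

Put $T=ru+se$ and $G''=\sqrt{(1-r^2)D_2}\,G'$. The first identity in (9) shows that
$$\begin{aligned}
T&\approx_{A,B}ru+s\sqrt{D_3}\,G\approx_{A,B}r\big(u+\sqrt{D_3}\,G\big)+G''\approx_{A,B}r(u+e)+G''\\
&\approx_Br\sqrt{D_2}\,G+G''\approx_B\sqrt{D_2}\,G\approx_BX-b.
\end{aligned}$$
Using optimal couplings given $B$, we can therefore generate a vector $X^*$ from $(B,T)$ and fresh randomness so that
$$(X^*,B)\text{ has the law of }(X,B),\qquad\|X^*-b-T\|^2=O(\delta).\tag{10}$$

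*Step 3: The copy $B'$ as a description of $X^*$.* Draw $B'$ from $P_{B|X}$, conditionally independently of all other variables given $X$. Put $\Delta=b'-b$ and $\varepsilon=\|\Delta\|^2$.

Since $A\to X\to B$, exchanging $B$ and $B'$ preserves the law of $(X,A,B,B')$. Thus
$$\langle X,\Delta\rangle=\langle a,\Delta\rangle=0,\qquad\langle b,\Delta\rangle=-\varepsilon/2.$$
It follows that $\langle e,\Delta\rangle=\beta\varepsilon/2$ and $\langle u,\Delta\rangle=(1-\beta)\varepsilon/2$. By (9), $\langle T,\Delta\rangle=\gamma\varepsilon/2$. Now (10) gives
$$\|X^*-b'\|^2=\|X^*-b\|^2-2\langle X^*-b,\Delta\rangle+\varepsilon\le D_2+\delta-(\gamma-1)\varepsilon+C\sqrt{\delta\varepsilon}.$$

On the other hand, $X^*$ is standard Gaussian and $X^*\to X\to B'$ is a Markov chain. So $\bar I(X^*;B')\le R(D_2)+\delta$, and the Gaussian rate-distortion bound gives
$$\|X^*-b'\|^2\ge D_2\exp(-2\delta)\ge D_2-2\delta.$$
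Hence $(\gamma-1)\varepsilon\le3\delta+C\sqrt{\delta\varepsilon}$, which implies $\varepsilon=O(\delta)$. ∎

## Appendix III: Proof of Lemma 3

Write $b=q(Y)$ and $b_\phi=q(Y_\phi)$, and put
$$S(\phi)=\|b-b_\phi\|^2,\qquad d(\phi)=\bar H(b_\phi|b).$$
The process $(Y_\phi)$ is stationary, so the chain rule gives
$$d(j\theta)\le j\,d(\theta),\qquad j=1,2,\dots\tag{11}$$
This is an entropy form of the rotation argument of Kindler and O'Donnell [23].

*Step 1: $d$ is bounded by $S$.* Let $\bar Y=\mathbb E[Y|b]$. The rate-distortion bound gives $\|Y-\bar Y\|^2\ge D-2\delta$, so $\|\bar Y-b\|^2\le3\delta$.

As in the copy construction of Zhang and Yeung [24], draw $w$ so that $(b,w)$ has the law of $(b,b_\theta)$ and $Y\to b\to w$. Then
$$\|Y-w\|^2=\|Y-\bar Y\|^2+\|\bar Y-w\|^2\le D+7\delta+2S(\theta).$$
Since $\bar I(b;b_\theta)=\bar I(b;w)\ge\bar I(Y;w)\ge R(\|Y-w\|^2)$, we obtain
$$d(\theta)\le\delta+\frac{7\delta+2S(\theta)}{2D}.\tag{12}$$

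*Step 2: $S$ is large at angles of order $\sqrt\delta$.* Let $Z_\tau=Y+\sqrt\tau\,G$, with $G$ independent and standard Gaussian, and let $f(\tau)=\mathcal K(Z_\tau|b;b,D+\tau)$. By data processing and (7),
$$0\le f(\tau)\le f(0)\le\Big(1+\frac1{2D}\Big)\delta.$$
For $\tau>0$, de Bruijn's identity gives
$$-f'(\tau)=\frac12\Big\|\nabla\log p(Z_\tau|b)+\frac{Z_\tau-b}{D+\tau}\Big\|^2.$$

The conditional mean of $\nabla\log p(Z_\tau|b)$ given $Z_\tau$ is $-Z_\tau/(1+\tau)$. Also $\mathbb E[Y|Z_\tau]=Z_\tau/(1+\tau)$. Jensen's inequality therefore gives
$$-f'(\tau)\ge\frac{J(\tau)}{2(D+\tau)^2},\qquad J(\tau):=\big\|\mathbb E[\,b-(1-D)Y\mid Z_\tau]\big\|^2.$$
Adding noise cannot increase $J$. Integrating over $(0,\tau)$, we get
$$J(\tau)\le\frac{2D(D+\tau)}{\tau}f(0)\le\frac{3\delta(1+\tau)}{\tau}.$$

For $0<\phi<\pi/2$, choose $\tau$ with $1/(1+\tau)=\cos\phi$. Then $J(\tau)\le3\delta/(1-\cos\phi)\le9\delta/\phi^2$. The pair $(Y,Y_\phi)$ has the law of two conditionally independent copies of $Y$ given $Z_\tau$. Hence
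$$S(\phi)=2\|b\|^2-2\|\mathbb E[b|Z_\tau]\|^2\ge2\|b\|^2-2\Big(1-D+\frac{3\sqrt\delta}{\phi}\Big)^2.$$
Here $\|b\|\ge\|\bar Y\|-\sqrt{3\delta}\ge\sqrt{1-D-\delta}-\sqrt{3\delta}$. So there is a constant $K$ such that, for small $\delta$,
$$S(\phi)\ge D(1-D)\qquad\text{for }K\sqrt\delta\le\phi<\pi/2.\tag{13}$$
This proves the lemma when $\theta\ge K\sqrt\delta$.

*Step 3: Smaller angles.* Suppose $\theta<K\sqrt\delta$. Let $j=\lceil K\sqrt\delta/\theta\rceil$ and $\phi=j\theta$, so that $K\sqrt\delta\le\phi\le2K\sqrt\delta$. Since $\|Y-Y_\phi\|\le\phi$, the parallelogram identity and (13) give, for small $\delta$,
$$\Big\|Y-\frac{b+b_\phi}2\Big\|^2\le\big(\sqrt{D+\delta}+\phi\big)^2-\frac{S(\phi)}4\le D-\frac{D(1-D)}8.$$
Consequently,
$$d(\phi)\ge\bar h(Y|b)-\bar h(Y|b,b_\phi)\ge g(D)-\delta-g\Big(D-\frac{D(1-D)}8\Big)\ge\frac{1-D}{32}.$$
By (11), $d(\theta)\ge(1-D)\theta/(64K\sqrt\delta)$. Inequality (12) completes the proof. ∎

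## Appendix IV: Proof of Lemma 5

Let $\varphi_s$ be the density of $\mathcal N(0,sI_k)$, let $\pi$ be the law of $b$, and let $P$ be the law of $(X,b)$. Let $Q$ be the law under which $b\sim\pi$ and $X|b\sim\mathcal N(b,DI_k)$. By assumption, $\mathrm{KL}(P\|Q)\le K$. We construct an event that is likely under $P$ and unlikely under $Q$.

Put $r^2=20K$. Let $m(b)$ be the $\pi$-measure of the closed ball of radius $r$ around $b$, which is positive almost surely. Define
$$\Lambda=\log\frac{\varphi_1(X)}{m(b)\,\varphi_D(X-b)}.$$

*Upper bound on $\Lambda$ under $P$.* Let $\iota$ and $\iota'$ be $\log(dP/dQ)$ evaluated at $(X,b)$ and $(X,b')$. Since $\mathbb E\,\iota_+\le K+1\le 2K$, each of the events
$$\{\iota>40K\},\qquad\{\iota'>40K\},\qquad\{|b-b'|>r\}$$
has probability at most $1/20$.

With respect to $dx\,\pi(db)\,\pi(db')$, the triple $(X,b,b')$ has density $\varphi_D(x-b)\varphi_D(x-b')e^{\iota+\iota'}/\varphi_1(x)$. Hence
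$$\mathbb E\big[e^{\Lambda-\iota-\iota'}1\{|b-b'|\le r\}\big]\le\iint\frac{1\{|b-b'|\le r\}}{m(b)}\,\pi(db')\,\pi(db)=1.$$
Markov's inequality and $e^{-3}<1/20$ now give $P(\Lambda>83K)\le4/20$.

*Lower bound on $\Lambda$ under $P$.* Let $\nu$ be the density of $X$ under $Q$. Since $\mathbb E_P[\nu(X)/\varphi_1(X)]=1$, we have $\varphi_1(X)\ge e^{-3}\nu(X)$ except with probability at most $1/20$.

Let $b+w(b)$ be the mean of $\pi$ conditioned on the ball around $b$, so that $|w|\le r$. Put $\xi=(X-b)\cdot w/D$. Jensen's inequality on that ball gives
$$\nu(X)\ge m(b)\,\varphi_D(X-b)\exp\Big(\xi-\frac{r^2}{2D}\Big).$$
Under $Q$, $\xi$ is conditionally centered Gaussian with variance at most $r^2/D$. By the Donsker–Varadhan inequality,
$$\mathbb E_P|\xi|\le K+\log\mathbb E_Qe^{|\xi|}\le K+\log2+\frac{r^2}{2D}\le\frac{12K}D.$$
So $|\xi|\le240K/D$ except with probability at most $1/20$. Together, these bounds show that $E=\{|\Lambda|\le CK\}$ has $P(E)\ge1/2$ for a suitable $C=C(D)$.

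*The event $E$ under $Q$.* Given $b$, write $X=b+\sqrt D\,G$ with $G$ standard Gaussian. Then $\Lambda$ equals a function of $b$ plus
$$\frac{1-D}2\Big|G-\frac{\sqrt D\,b}{1-D}\Big|^2.$$
The squared norm is a chi-square variable with $k-1$ degrees of freedom plus an independent term. Its density is therefore $O(k^{-1/2})$, and $Q(E)\le C'K/\sqrt k$.

Data processing for relative entropy gives
$$K\ge\frac12\log\frac{\sqrt k}{C'K}-\log2.$$
Since $K\ge1$, this implies $K\ge c\log k$. ∎
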